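\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\xs}{x_\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Cram\'er--Rao Bound for Bias Reduction\\ in Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilevel randomization turns stochastic gradient descent into an estimator of the minimizer of a strongly convex function which has bias $\delta$, and whose variance and expected number of queries are both $O(\log(1/\delta))$. Asi, Carmon, Jambulapati, Jin, and Sidford asked whether such an estimator can also be bounded with high probability. We show that it cannot. More generally, we determine up to constants the smallest $L^p$ error compatible with a given small bias and a given expected cost, for all $2\le p\le\infty$. In particular, both logarithms are necessary, and no unbiased estimator has bounded variance and bounded expected cost. The lower bounds follow from a constrained Cram\'er--Rao bound in which each length scale contributes one feasible direction. For piecewise affine problems, such as the Lasso with a random linear term, the same bound yields only one logarithm, and we construct an estimator which attains it. As a consequence, the complexity of a nested expectation with a piecewise affine, non-affine outer function is of exact order $\eps^{-2}\log(1/\eps)$, which improves on the multilevel rate $\eps^{-2}\log^2(1/\eps)$.
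\end{abstract}

\section{Introduction}

Many stochastic algorithms call an optimization routine as an inner step. The random errors of the routine average out over many calls, but its bias does not. This has motivated the development of estimators whose bias is far smaller than their standard deviation \cite{rhee15,blanchet15,giles15}. For a strongly convex objective, stochastic gradient descent (SGD) guarantees a bias of $\delta$ after about $\delta^{-2}$ queries. Asi et al.\ \cite{asi21} obtained the same bias with an expected number of $O(\log(1/\delta))$ queries and a variance of $O(\log(1/\delta))$. Their ``optimum estimator'' led to improved accelerated methods, and has recently been extended to other geometries and to heavy-tailed noise \cite{nie26}.

The output of this estimator has heavy tails. It was shown in \cite{asi21} that a bounded version would yield a differentially private method for nonsmooth convex optimization with optimal accuracy and a nearly linear number of gradient queries. Whether there is an optimum estimator which is bounded with high probability was posed as an open question \cite[\S1.5]{asi21}. A second natural question is whether the logarithms are needed at all. To our knowledge, the lower bounds previously available for this problem concern only the mean-squared error (MSE), and do not grow as the permitted bias decreases.

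Our approach is related to the work of Ben-Haim and Eldar on the Cram\'er--Rao bound (CRB) for sparse estimation \cite{benhaim09}, which builds on the constrained CRB of \cite{gorman90}. They observed that a constraint acts on the CRB only by selecting the directions along which the bias gradient is specified. They also found that at a singular point of the constraint set many directions are feasible at once, and an unbiased estimator must pay for their entire span. A similar picture arises in randomized optimization problems. Near a point where the minimizer is not a smooth function of the data distribution, every length scale supplies a feasible direction. A bias of at most $\delta$ specifies the bias gradient along the scales larger than $\delta$, and information about scale $h$ can be collected only by making about $h^{-2}$ queries.

The results can be described in terms of the expected cost $C$ and the ratio $\nu=1/(\delta\sqrt C)$. When $\nu$ is large, the smallest achievable root MSE is of order $C^{-1/2}\log\nu$. For $2<p<\infty$, the smallest $L^p$ error is of order $C^{-1/2}\nu^{1-2/p}$. An almost sure error bound must be of order $1+1/(\delta C)$, and allowing a small probability of failure does not rescue a polylogarithmic bound. Thus the estimator of \cite{asi21} is optimal in variance, and the question raised there has a negative answer. These lower bounds hold already for smooth, well-conditioned objectives of one variable.

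The situation is different when the quantity of interest is a known piecewise affine function of an unknown mean. Here the optimal root MSE is of order $(C^{-1}\log\nu)^{1/2}$, and a new estimator is needed to attain it. This also settles the worst-case complexity of nested expectations with such outer functions, which occur in risk measurement and in computing the value of information. For these problems, multilevel methods reach accuracy $\eps$ at cost $O(\eps^{-2})$ if the inner mean is rarely close to a breakpoint \cite{bujok15,giles19a,giles19b}. Without such an assumption, the best bound known to us is the general multilevel rate $O(\eps^{-2}\log^2(1/\eps))$ \cite{giles15}. We show that the exact order is $\eps^{-2}\log(1/\eps)$.

Several earlier results concern the difficulty of removing bias at nonsmooth points. Hirano and Porter \cite{hirano12} rule out locally asymptotically unbiased estimation of nondifferentiable functionals, and Derumigny and Schmidt-Hieber \cite{derumigny23} bound the bias--variance trade-off for a fixed amount of data. Closest to our bound on bounded estimators is the theory of Bernoulli factories, which relates the running time of an exactly unbiased $\{0,1\}$-valued estimator to the smoothness of its mean \cite{nacu05,holtz11}. In our setting the bias is nonzero, the output may be unbounded, and only the expected running time is limited. The sequential and $L^p$ forms of the CRB are due to Wolfowitz \cite{wolfowitz47} and Barankin \cite{barankin49}, and priors with matching moments are a standard tool for nonsmooth functionals \cite{cai11}.

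Section~\ref{se:setting} defines the problem and collects the upper bounds which follow from known techniques. Section~\ref{se:crb} develops the CRB, which is applied to optimum estimation in Section~\ref{se:opt} and to piecewise affine problems in Section~\ref{se:pa}. Section~\ref{se:discuss} compares the two cases.

We write $\|\cdot\|$ for the Euclidean norm and $\|Z\|_p=(\E\|Z\|^p)^{1/p}$ for a random vector $Z$, with $\|Z\|_\infty$ the essential supremum. The exponent conjugate to $p$ is $q$. The relation $a\lesssim b$ means that $a\le cb$ for a constant $c$, and $a\asymp b$ means that $a\lesssim b\lesssim a$. Constants may depend on $p$, and in Section~\ref{se:pa} on the function being estimated. Finally, $h_\ell=4^{-\ell}$ for $\ell\ge1$.

\section{Bias Reduction Problems}
\label{se:setting}

We first describe the estimation problem, and then examine what the multilevel technique achieves for it.

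\subsection{The Optimization Setting}

Let $\XX\subseteq\RR^d$ be a known closed convex set containing the origin, and let $f$ be an unknown convex function on $\XX$. The quantity to be estimated is
\beq\label{eq:prox}
\xs=\arg\min_{x\in\XX}\; f(x)+\tfrac12\|x\|^2 .
\eeq
A query at $x\in\XX$ returns a fresh random vector $g$ with $\E g\in\partial f(x)$ and $\E\|g\|^2\le1$. This is the proximal problem used in the applications of \cite{asi21}, normalized so that the gradient bound and the strong convexity parameter equal one. Strong convexity gives $\|\xs\|^2\le f(0)-f(\xs)\le\|\xs\|$, so that $\|\xs\|\le1$.

An estimator may be randomized, may choose its queries adaptively, and stops after a random number $N$ of them. We call $\hx$ a \emph{$(\delta,C)$-estimator} for a class of problems if
\beq
\|\E\hx-\xs\|\le\delta \qquad\text{and}\qquad \E N\le C
\eeq
for every problem in the class. Let $e_p(\delta,C)$ be the infimum, over all $(\delta,C)$-estimators for the class \eqref{eq:prox}, of the worst-case value of $\|\hx-\xs\|_p$. We assume that $C\ge1$ and that
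\beq
\nu\triangleq\frac1{\delta\sqrt C}
\eeq
exceeds a sufficiently large constant. This is the regime in which the required bias is smaller than the error of $C$ steps of SGD.

\subsection{Estimation Techniques}
\label{ss:upper}

For every integer $n\ge1$, the epoch SGD method \cite{hazan14} makes at most $n$ queries and returns a point with MSE at most $32/n$ \cite[Lemma~1]{asi21}. Higher moments are obtained by a device of Nemirovsky and Yudin \cite{nemirovsky83}. Divide a budget $n$ equally among $2k-1$ independent runs. Among the balls which are centered at one output and contain $k$ outputs, select the smallest, and return its center. If $k$ runs have error at most $t$, then the selected ball has radius at most $2t$ and contains one of them, so the error is at most $3t$. The probability of the opposite event is $O((nt^2)^{-k})$.

We project the result onto the unit ball, and return $0$ if $n<2k-1$. For any fixed $r<\infty$, taking $2k>r$ thus gives an estimator $A(n)$ which makes at most $n$ queries and satisfies
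\beq\label{eq:sgd}
\|A(n)\|\le1,\qquad \|A(n)-\xs\|_r\lesssim n^{-1/2}\qquad\text{for all } n>0 .
\eeq

The multilevel estimator of \cite{blanchet15,asi21} is built from $x_\ell=A(4^{\ell-1}C)$, $0\le\ell\le L$, and the differences $D_\ell=x_\ell-x_{\ell-1}$. Choose positive weights $w_1,\dots,w_L$ which sum to one. Draw $J=\ell$ with probability $\pi_\ell=4^{-\ell}w_\ell$, and $J=0$ with the remaining probability. The estimate is
\beq\label{eq:mlmc}
\hx=x_0+\begin{cases} D_J/\pi_J & \text{if } J\ge1\\ 0&\text{if } J=0,\end{cases}
\eeq
where only the terms which appear are computed. The expected cost is at most $C/4+\sum_\ell\pi_\ell\,(5/16)4^\ell C\le C$. Since $\E\hx=\E x_L$, the bias is $O(2^{-L}C^{-1/2})$, which is at most $\delta$ for some $L$ with $2^L\asymp\nu$.

For $p<\infty$, take $r=p$ and $w_\ell=2^{\ell(1-2/p)}/\Phi$, where $\Phi=\sum_{\ell=1}^L2^{\ell(1-2/p)}$. Because $\|D_\ell\|_p\lesssim2^{-\ell}C^{-1/2}$, we have
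\beq\label{eq:upper p}
\|\hx-x_0\|_p^p=\sum_{\ell=1}^L\pi_\ell^{1-p}\|D_\ell\|_p^p\lesssim C^{-p/2}\Phi^p ,
\qquad\text{so that}\qquad \|\hx-\xs\|_p\lesssim C^{-1/2}\Phi .
\eeq
Here $\Phi\asymp\log\nu$ if $p=2$, and $\Phi\asymp\nu^{1-2/p}$ if $p>2$. For $1\le p<2$ the sum converges, and $L=\infty$ gives an exactly unbiased estimator with finite $p$th moment.

For $p=\infty$, take $r=5$ and $w_\ell\asymp2^{(\ell-L)/2}$, and replace $D_\ell$ by zero whenever its norm exceeds $t_\ell=2^{-\ell}2^{(L-\ell)/2}C^{-1/2}$. This adds a bias of at most $\sum_\ell\|D_\ell\|_5^5/t_\ell^4\lesssim2^{-L}C^{-1/2}$, which is absorbed by increasing $L$ by a constant. As $t_\ell/\pi_\ell\lesssim2^LC^{-1/2}$, we obtain
\beq\label{eq:upper inf}
\|\hx-\xs\|_\infty\lesssim1+\frac1{\delta C}.
\eeq

The bounds for $p>2$ are polynomial in $1/\delta$. One might hope that this is a defect of the construction \eqref{eq:mlmc}. To decide the matter we need a bound which applies to all estimators.

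\section{The Constrained Cram\'er--Rao Bound}
\label{se:crb}

We begin by identifying the directions along which a small bias determines the bias gradient. We then bound the Fisher information which a sequential estimator can collect along them.

\subsection{Bias Requirements}

Consider finitely many problems, indexed by $\omega$, with real targets $x(\omega)$. Draw $\omega$ from a probability vector $\pi$ with positive entries, and let $y$ denote all that the estimator sees, including its own random choices. We regard $\pi$ as the unknown parameter and $\E x$ as the quantity to be estimated. The set of such vectors $\pi$ is locally balanced in the sense of \cite{benhaim09}. Its feasible directions are the vectors $u(\omega)=\pi(\omega)\psi(\omega)$ with $\E\psi=0$. The derivative of the log-likelihood of $y$ along $u$ is
\beq
M=\E[\psi\mid y],
\eeq
and the Fisher information along $u$ is $\E M^2$.

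Let $b(\omega)=\E[\hx\mid\omega]-x(\omega)$. Along $u$, the derivative of the target is $\E[\psi x]$, and that of the bias is $\E[\psi b]$. The requirement $|b|\le\delta$ therefore specifies the bias gradient only partially: it is negligible along those directions for which $\delta\,\E|\psi|$ is small compared with $|\E[\psi x]|$. Since $\hx$ is a function of $y$ and $\E M=0$, every constant $x^\circ$ satisfies
\beq
\E[\psi x]+\E[\psi b]=\E[\psi\hx]=\E[M(\hx-x^\circ)] .
\eeq
The triangle inequality and H\"older's inequality now give the following form of the constrained CRB.

\begin{theorem}\label{th:crb}
Suppose that $|b(\omega)|\le\delta$ for all $\omega$, and let $\E\psi=0$. For every constant $x^\circ$ and every $1\le p\le\infty$,
\begin{align}
|\E[\psi x]|-\delta\,\E|\psi|
&\le\E\big[\,|M|\,(|\hx-x|+|x-x^\circ|)\,\big]\label{eq:crb1}\\
&\le\|M\|_q\,\big(\|\hx-x\|_p+\|x-x^\circ\|_\infty\big).\label{eq:crb2}
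\end{align}
\end{theorem}

For $p=2$ this is the inequality behind \cite[Theorem~1]{benhaim09}, applied to a linear functional of the parameter. As in that work, $\psi$ may be any element of the span of the available directions. The task is to find many directions whose contributions to $\E[\psi x]$ add up, while their contributions to $M$ do not.

\subsection{The Information at a Given Scale}

All of our hard problems reduce to tossing independent coins $s_1,s_2,\ldots\in\{-1,1\}$ with unknown mean $\theta\in[-\frac12,\frac12]$. Let $S_n=s_1+\dots+s_n$ and
\beq
\Lambda_n(\theta)=(1+\theta)^{(n+S_n)/2}(1-\theta)^{(n-S_n)/2}.
\eeq
If the estimator stops after $N$ tosses, the likelihood of $y$ is $\Lambda_N(\theta)$, up to a factor which does not depend on $\theta$. Define
\beq
W_n(\theta)=|S_n-n\theta|+\sqrt n,\qquad \rho_h(\theta)=\min\{1,\,h^2W_N(\theta)^2\}.
\eeq
Wald's identity $\E_\theta(S_N-N\theta)^2=(1-\theta^2)\E_\theta N$ implies that
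\beq\label{eq:wald}
\E_\theta W_N(\theta)^2\le4\,\E_\theta N .
\eeq
Summing two geometric series, over $h_\ell W\ge1$ and over $h_\ell W<1$, we also find that
\beq\label{eq:geom}
\sum_{\ell\ge1}h_\ell^{-1}\min\{1,h_\ell^2W^2\}\le3W\qquad\text{for all }W\ge0 .
\eeq

The direction associated with scale $h$ is a second difference. For $v\in\{-1,0,1\}$ let $\chi(v)=3|v|-2$, so that $\chi(\pm1)=1$ and $\chi(0)=-2$. If $v$ is uniformly distributed, then
\beq\label{eq:chi}
\E\chi(v)=\E[v\chi(v)]=0,\qquad \E[|v|\chi(v)]=\tfrac23,\qquad \E|\chi(v)|=\tfrac43 .
\eeq

Let $[\vartheta-h,\vartheta+h]\subseteq[-\frac12,\frac12]$, and suppose first that $hW_n(\vartheta)\le1$. Then $nh\le\sqrt n$. Hence, for $|\theta-\vartheta|\le h$, we have $|S_n-n\theta|\le W_n(\vartheta)$ and $W_n(\theta)\le2W_n(\vartheta)$. The first derivative of $\log\Lambda_n$ is $(S_n-n\theta)/(1-\theta^2)$, and its second derivative is at most $4n$ in absolute value. It follows that on this interval
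\beq\label{eq:ratio}
\Lambda_n(\theta)\le e^{4/3}\Lambda_n(\vartheta)
\eeq
and
\beq
|\Lambda_n''(\theta)|\le e^{4/3}\left(\tfrac{16}9+4\right)W_n(\vartheta)^2\Lambda_n(\vartheta)\le22\,W_n(\vartheta)^2\Lambda_n(\vartheta).
\eeq
A second difference with step $h$ is bounded by $h^2$ times the largest second derivative. Consequently,
\beq\label{eq:second diff}
\Big|\sum_v\chi(v)\Lambda_N(\vartheta+vh)\Big|\le22\,\rho_h(\vartheta)\sum_v\Lambda_N(\vartheta+vh)
\eeq
when $hW_N(\vartheta)\le1$. When $hW_N(\vartheta)>1$, the same inequality is immediate from $|\chi|\le2$.

The above comparison of $W_n(\theta)$ and $W_n(\vartheta)$, with their roles exchanged, shows that $\rho_h(\vartheta)\le4\rho_h(\theta)$ whenever $|\theta-\vartheta|\le h$. Now let $\theta=\vartheta+vh$ be random, with $\vartheta$ taking finitely many values and $v$ uniform and independent of $\vartheta$. Averaging \eqref{eq:second diff} over $\vartheta$ and using Bayes' rule, we arrive at
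\beq\label{eq:info}
\big|\E[\chi(v)\mid y]\big|\le88\,\E[\rho_h(\theta)\mid y].
\eeq
In other words, the score at scale $h$ is small until $W_N$ reaches $1/h$. By \eqref{eq:wald}, this happens with probability $O(h^2C)$.

\section{Bounds on Optimum Estimation}
\label{se:opt}

We now apply Theorem~\ref{th:crb} to the problem \eqref{eq:prox}. The examples are one-dimensional. They extend to any dimension by adding coordinates on which $f$ does not depend.

\subsection{Two Families of Problems}

In the \emph{half-line family}, $\XX=[0,\infty)$ and $f(x)=-\theta x/2$, and a query returns $-s/2$ for a fresh coin $s$ with mean $\theta$. The minimizer is $\xs(\theta)=\max\{\theta,0\}/2$. It is singular at $\theta=0$, where its support changes.

The second family has a singularity of this kind at every point of a Cantor set. For digits $v_\ell\in\{-1,0,1\}$, define
\beq
G\Big(\sum_{\ell\ge1}v_\ell h_\ell\Big)=\sum_{\ell\ge1}|v_\ell|h_\ell .
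\eeq
If two digit sequences first differ at position $\ell$, then the arguments differ by at least $h_\ell/3$ and the values by at most $4h_\ell/3$. Thus $G$ is well defined and $4$-Lipschitz. Extend it to a $4$-Lipschitz function from $[-1,1]$ to $[0,\frac13]$, and put
\beq
\xs(\theta)=\frac\theta4+\frac{G(\theta)}{32},\qquad
\zeta(\xs(\theta))=\frac\theta4-\frac{G(\theta)}{32}.
\eeq
Both right-hand sides have difference quotients in $[\frac18,\frac38]$. The second relation therefore defines a nondecreasing, $3$-Lipschitz function $\zeta$ with $|\zeta|\le\frac12$, which we continue by constants to all of $\RR$.

In the \emph{Cantor family}, $\XX=\RR$ and $f(x)=\int_0^x\zeta-\theta x/2$, and a query at $x$ returns $\zeta(x)-s/2$. Since $\xs+\zeta(\xs)=\theta/2$, the minimizer is indeed $\xs(\theta)$. The objective in \eqref{eq:prox} is $1$-strongly convex and has a $4$-Lipschitz derivative.

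In both families the stochastic gradients are bounded by one, a query is equivalent to one coin toss, and $|\xs(\theta)|\le|\theta|/2$. We take $x^\circ=0$ throughout this section.

\subsection{Bounded Estimators}

A single direction suffices to control the tails. Let $h$ be one of the scales $h_\ell$, let $\theta=vh$ with $v$ uniform, and let $\psi=\chi(v)$. By \eqref{eq:chi}, $\E[\psi\xs]$ equals $h/6$ in the half-line family and $h/48$ in the Cantor family. By \eqref{eq:info} and \eqref{eq:wald},
\beq\label{eq:M one}
|M|\le2,\qquad \E|M|\le352\,h^2C .
\eeq

Suppose that for every $\theta$ the root MSE is at most $\sigma$, and the error exceeds $B\ge1$ with probability at most $\beta$. We split the expectation in \eqref{eq:crb1} according to whether the error exceeds $B$, and apply the Cauchy--Schwarz inequality to the part where it does. This gives
\beq
\frac h{48}-\frac{4\delta}3\le704\,Bh^2C+2\sigma\sqrt\beta .
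\eeq
Choose the largest scale $h$ for which $704\,BCh\le1/96$. Then $h\asymp1/(BC)$ and $h/96\le4\delta/3+2\sigma\sqrt\beta$. We have proved the following result, which requires no assumption on $\nu$.

\begin{theorem}\label{th:tail}
Let $B,C\ge1$, and let $\hx$ be a $(\delta,C)$-estimator for the half-line family or for the Cantor family. Suppose that $\|\hx-\xs\|_2\le\sigma$ and $\PP(|\hx-\xs|>B)\le\beta$ for every $\theta$. Then
\beq
\delta+\sigma\sqrt\beta\ge\frac c{BC},
\eeq
where $c>0$ is a universal constant.
\end{theorem}

Theorem~\ref{th:tail} answers the question of \cite{asi21}. If $B$, $C$, and $\sigma$ are polylogarithmic in $1/\delta$, then the failure probability $\beta$ is at least the reciprocal of a polylogarithm. If the bound $B$ holds almost surely, then $BC\gtrsim1/\delta$.

The same direction controls the moments of order $2<p\le\infty$. Let $h$ be the smallest scale with $h\ge128\delta$, so that $h\asymp\delta$. From \eqref{eq:M one} we have $\|M\|_q\lesssim(h^2C)^{1/q}$, and \eqref{eq:crb2} becomes
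\beq
\|\hx-\xs\|_p+\frac h2\gtrsim h\,(h^2C)^{-1/q}\asymp\delta\,\nu^{2/q}.
\eeq
The term $h/2$ is negligible when $\nu$ is large. Since $2/q-1=1-2/p$, there is a value of $\theta$ for which
\beq\label{eq:lower p}
\|\hx-\xs\|_p\gtrsim C^{-1/2}\nu^{1-2/p}.
\eeq
For $p=\infty$, the worst-case error is also at least $1/32$. Indeed, the laws of $y$ under $\theta=0$ and $\theta=1/4$ have the same null sets, while the two minimizers differ by at least $1/16$.

\subsection{The Variance}

For $p=2$, each scale alone gives a bound of order $C^{-1/2}$, and it becomes essential to use their span. Consider the Cantor family, and let $\mathcal L$ be the set of $\ell\ge1$ for which $\delta\le h_\ell\le C^{-1/2}$. Its size $L$ is at least $\log_4\nu-1$. With independent uniform digits $v_\ell$, let
\beq
\theta=\sum_{\ell\in\mathcal L}v_\ell h_\ell,\qquad
\psi=\sum_{\ell\in\mathcal L}\frac{\chi(v_\ell)}{h_\ell}.
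\eeq
Then $\xs=\sum_{\ell\in\mathcal L}h_\ell(v_\ell/4+|v_\ell|/32)$, and \eqref{eq:chi} yields
\beq
\E[\psi\xs]=\frac L{48},\qquad \delta\,\E|\psi|\le\frac83,\qquad |\xs|\le C^{-1/2}.
\eeq

Thus each direction adds the same amount to the derivative of the target. The information, however, does not grow with $L$. Applying \eqref{eq:info} to each digit, with $\vartheta$ the sum of the remaining terms, and then using \eqref{eq:geom}, we obtain
\beq
|M|\le88\sum_{\ell\in\mathcal L}h_\ell^{-1}\,\E[\rho_{h_\ell}(\theta)\mid y]\le264\,\E[W_N(\theta)\mid y].
\eeq
Jensen's inequality and \eqref{eq:wald} give $\|M\|_2\le528\sqrt C$. Substitution in \eqref{eq:crb2} shows that
\beq
\frac L{48}-\frac83\le528\left(\sqrt C\,\|\hx-\xs\|_2+1\right).
\eeq
For large $\nu$, some $\theta$ must therefore satisfy $\|\hx-\xs\|_2\gtrsim C^{-1/2}\log\nu$. Together with \eqref{eq:upper p}, \eqref{eq:upper inf}, and \eqref{eq:lower p}, this determines the optimal error.

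\begin{theorem}\label{th:opt}
There is a universal constant $\nu_0$ such that, for all $C\ge1$ and $\nu=1/(\delta\sqrt C)\ge\nu_0$,
\beq
e_p(\delta,C)\asymp
\begin{cases}
C^{-1/2}\log\nu & \text{when } p=2\\
C^{-1/2}\nu^{1-2/p} & \text{when } 2<p<\infty\\
1+C^{-1/2}\nu & \text{when } p=\infty .
\end{cases}
\eeq
The constants depend only on $p$, and in particular not on the dimension. The lower bounds hold even for estimators which are required to work only on the Cantor family.
\end{theorem}

Since the squared bias is at most $\nu^{-2}/C$, the lower bound for $p=2$ applies to the variance as well as to the MSE. With $C\asymp\log(1/\delta)$, the variance must be at least of order $\log(1/\delta)$, which is the value obtained in \cite{asi21}. Letting $\delta\to0$, we see that no unbiased estimator has both variance and expected cost bounded over the Cantor family.

The bounds persist when $f$ is an average of $n$ components which can be queried individually, as in private optimization. Take the components $\int_0^x\zeta-s_ix/2$ with $s_i\in\{-1,1\}$, for which the minimizer is $\xs(S_n/n)$. An estimator for this problem can be run on the Cantor family by tossing $s_i$ when component $i$ is first queried. This increases its bias and root MSE by at most $n^{-1/2}$, and its almost sure error by at most one. Hence, when $n/C$ is large, an unbiased estimator for finite sums has worst-case variance $\gtrsim C^{-1}\log^2(n/C)$. Any almost sure bound $B\ge1$ on its error satisfies $BC\gtrsim\sqrt n$.

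\section{Piecewise Affine Problems}
\label{se:pa}

The variance bound of Section~\ref{se:opt} relied on a problem with infinitely many singular points. We now consider problems with finitely many affine pieces. Let $\varphi:\RR^d\to\RR$ be known, continuous, and piecewise affine, but not affine. We observe independent copies of a vector $Y$, at unit cost each, and wish to estimate $\varphi(\mu)$, where $\mu=\E Y$. Nothing is assumed about $Y$ except that $\E\|Y-\mu\|^2\le1$. The term $(\delta,C)$-estimator refers to this class of distributions.

One example is the largest of several means. Another is any nonaffine coordinate of the minimizer of $\frac12x^TQx-\mu^Tx+\lambda\|x\|_1$ over a polyhedron, where $Q$ is known and positive definite; this minimizer is piecewise affine in $\mu$ \cite[Proposition~12.30]{rockafellar98}.

\subsection{The Lower Bound}
\label{ss:pa lower}

Because $\varphi$ is not affine, its restriction to some line has a breakpoint. Thus there are a point $\mu_0$, a unit vector $e$, and constants $\kappa\ne0$ and $0<h_*\le\frac14$ such that
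\beq
x(\theta)\triangleq\varphi(\mu_0+\theta e)=\alpha_0+\alpha_1\theta+\kappa|\theta|\qquad\text{for }|\theta|\le h_* .
\eeq
Let $Y=\mu_0+se$, where $s$ is a coin with mean $\theta$. Every scale below $h_*$ gives a direction at $\theta=0$, but now only one scale can be active in each problem. Let $\mathcal L$ index a set of $L$ scales not exceeding $h_*$. Draw $\ell$ uniformly from $\mathcal L$, draw $v$ uniformly and independently, and put
\beq\label{eq:kink prior}
\omega=(\ell,v),\qquad \theta=vh_\ell,\qquad \psi=\chi(v)/h_\ell .
\eeq
By \eqref{eq:chi}, $\E[\psi x]=2\kappa/3$.

To bound the information, let $W^*=\max_{n\le N}W_n(0)$ and $\rho_h^*=\min\{1,(hW^*)^2\}$. By \eqref{eq:second diff} and Bayes' rule, $|M|\le22\,\E[\rho^*_{h_\ell}/h_\ell\mid y]$. Hence
\beq\label{eq:M kink 1}
\E M^2\lesssim\frac1L\sum_{\ell\in\mathcal L}\sum_v\E_{vh_\ell}\big(\rho^*_{h_\ell}/h_\ell\big)^2 .
\eeq

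We next move all of these expectations to $\theta=0$. Fix a scale $h$, and let $\tau$ be the smaller of $N$ and the first time at which $hW_n(0)\ge1$. This is a bounded stopping time, and $\rho_h^*$ is determined by the data up to time $\tau$. Before time $\tau$ the bound \eqref{eq:ratio} applies, and the last toss multiplies the likelihood ratio by at most $5/4$. Therefore $\Lambda_\tau(\pm h)\le5\Lambda_\tau(0)$, and so $\E_{\pm h}(\rho_h^*)^2\le5\,\E_0(\rho_h^*)^2$.

By \eqref{eq:geom}, $\sum_\ell(\rho^*_{h_\ell}/h_\ell)^2\le9(W^*)^2$. By Doob's inequality and Wald's identity, $\E_0(W^*)^2\le10\,\E_0N$. Inserting these bounds in \eqref{eq:M kink 1} gives
\beq\label{eq:M kink}
\E M^2\lesssim\frac{\E_0N}L .
\eeq

Now take all scales between $\delta$ and $\min\{h_*,C^{-1/2}\}$, so that $L\asymp\log\nu$ for large $\nu$. Then $\delta\,\E|\psi|\lesssim1/L$ and $|x-\alpha_0|\lesssim C^{-1/2}$. It follows from \eqref{eq:crb2} and \eqref{eq:M kink} that every $(\delta,C)$-estimator has worst-case root MSE
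\beq\label{eq:pa lower}
\|\hx-\varphi(\mu)\|_2\gtrsim\sqrt{C^{-1}\log\nu}.
\eeq

\subsection{An Estimator Attaining the Bound}
\label{ss:pa upper}

At a breakpoint, the usual multilevel estimator makes a random correction at every level, because it keeps changing its guess of the active affine piece. We will arrange for this guess to change only $O(1)$ times on average. To do so, we demand strong evidence before leaving a default decision, and collect that evidence sequentially. Sequential tests have been used in a similar way to save a logarithmic factor in sparse recovery \cite{malloy14}, and adaptive inner sampling appears in \cite{giles19b}.

\subsubsection*{Comparing two pieces}
Fix $L\ge1$, and put $\eta_\ell=2^{-\ell}$ and $k_0=\lceil\log_2L\rceil$. Suppose that we can sample a scalar with mean $\Delta$ and variance at most one. An \emph{$(\ell,k)$-vote} computes three independent averages of $16\cdot2^k4^\ell$ fresh samples each. The vote is positive if their median exceeds $\eta_\ell$, and negative otherwise. By Chebyshev's inequality, the median and $\Delta\ne\eta_\ell$ fall on different sides of $\eta_\ell$ with probability at most
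\beq\label{eq:vote}
\frac{3\cdot4^{-k}}{256}\left(\frac{\eta_\ell}{\Delta-\eta_\ell}\right)^4 .
\eeq

We generate decisions $z_0,\dots,z_L\in\{0,1\}$ in stages, where $z_\ell=1$ declares that $\Delta>0$.
\begin{itemize}
\item If $\ell=0$ or $z_{\ell-1}=1$, take one $(\ell,0)$-vote. Set $z_\ell=1$ if and only if it is positive.
\item Otherwise, take $(\ell,k)$-votes for $k=0,\dots,k_0$, stopping at the first negative one. Set $z_\ell=1$ if and only if all of them are positive.
\end{itemize}
Let $n_\ell$ be the number of samples used in stage $\ell$. Then $n_0=48$, and $n_\ell\le192\,L\,4^\ell$ in all cases.

If $|\Delta|\ge2\eta_\ell$, then $|\Delta-\eta_\ell|\ge|\Delta|/2$. Summing \eqref{eq:vote} over $k$ shows that, regardless of the earlier decisions,
\beq\label{eq:error}
\PP\big(z_\ell\ne1_{\{\Delta>0\}}\big)\le\tfrac14(\eta_\ell/\Delta)^4 .
\eeq
If $\Delta\le\eta_\ell/2$, then each vote is positive with probability at most $1/4$. In this case a switch from $0$ to $1$ has probability at most $4^{-k_0-1}\le1/L$. Moreover, $\E n_\ell\le48\cdot4^\ell\sum_k2^k4^{-k}\le96\cdot4^\ell$.

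Call a stage $\ell\ge1$ \emph{expensive} if $\Delta>\eta_\ell/2$ and $z_{\ell-1}=0$. At most two stages satisfy $\eta_\ell/2<\Delta<2\eta_\ell$. Among the stages with $\Delta\ge2\eta_\ell$, any expensive stage other than the first in this range must follow an error of the type \eqref{eq:error}. These errors have total probability less than one, so the expected number of expensive stages is at most four. Consequently, the expected number of switches from $0$ to $1$ is at most five, and
\beq\label{eq:comparator}
\sum_{\ell=1}^L\PP(z_\ell\ne z_{\ell-1})\le11,\qquad
\sum_{\ell=1}^L4^{-\ell}\,\E n_\ell\le96L+4\cdot192L .
\eeq

\subsubsection*{Selecting a piece}
A continuous piecewise affine function on $\RR^d$ is a maximum of minima of its affine pieces $a_1,\dots,a_m$ \cite{ovchinnikov02}. Fix such a formula, written with binary maximum and minimum operations, and let $\Gamma$ be its depth. After scaling $\varphi$, we may assume that all pieces have gradients of norm at most $1/2$. For each pair $i<j$, run the above procedure on samples of $a_i(Y)-a_j(Y)$. These have variance at most one and mean $\Delta_{ij}=a_i(\mu)-a_j(\mu)$.

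At stage $\ell$, evaluate the formula on indices: each operation receives two indices, and passes on the one declared larger or smaller, as appropriate. Let $I_\ell$ be the final index. Let $R_\ell$ be the largest $|\Delta_{ij}|$ among the pairs decided incorrectly at stage $\ell$, or zero if there are none. Each operation adds at most $R_\ell$ to the larger of the errors of its inputs, so
\beq\label{eq:select}
|a_{I_\ell}(\mu)-\varphi(\mu)|\le\Gamma R_\ell .
\eeq
Summing \eqref{eq:error} over pairs and stages gives
\beq\label{eq:regret}
\sum_{\ell=0}^L4^\ell\,\E\big[R_\ell^2\,1_{\{R_\ell\ge2\eta_\ell\}}\big]
\le\sum_{i<j}\ \sum_{\ell:\,2\eta_\ell\le|\Delta_{ij}|}\frac{\eta_\ell^2}{4\Delta_{ij}^2}\lesssim1 .
\eeq
In particular, $\|R_\ell\|_2\lesssim\eta_\ell$ for each $\ell$.

\subsubsection*{Combining the levels}
Let $\overline Y_\ell$ be an average of $4^\ell$ fresh samples, and define
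\beq
D_0=a_{I_0}(\overline Y_0),\qquad D_\ell=a_{I_\ell}(\overline Y_\ell)-a_{I_{\ell-1}}(\overline Y_\ell)\quad(\ell\ge1).
\eeq
For $\ell\ge1$, the term $D_\ell$ vanishes outside the event $A_\ell=\{I_\ell\ne I_{\ell-1}\}$, and \eqref{eq:select} implies that
\beq
\E D_\ell^2\le\E\big[1_{A_\ell}\big(\Gamma^2(R_\ell+R_{\ell-1})^2+4^{-\ell}\big)\big].
\eeq
The event $A_\ell$ requires a switch in some pair, so $\sum_\ell\PP(A_\ell)\lesssim1$ by \eqref{eq:comparator}. We bound $R_\ell^2$ by $4\eta_\ell^2+R_\ell^21_{\{R_\ell\ge2\eta_\ell\}}$, do the same for $R_{\ell-1}^2$, and use \eqref{eq:regret}. The result is
\beq\label{eq:gain}
\sum_{\ell=1}^L4^\ell\,\E D_\ell^2\lesssim1 .
\eeq
This is where the logarithm is saved: the standard multilevel analysis bounds each term of this sum by a constant.

Independently of the samples, draw $J=\ell$ with probability $\pi_\ell=4^{-\ell}/L$ for $1\le\ell\le L$, and $J=0$ otherwise. Run the stages $0,\dots,J$, and return $\hx=D_0+D_J/\pi_J$ if $J\ge1$, and $\hx=D_0$ if $J=0$. The means telescope, giving $\E\hx=\E a_{I_L}(\mu)$. Stage $\ell\ge1$ is executed with probability at most $\frac43\pi_\ell$. Thus \eqref{eq:comparator}--\eqref{eq:regret} and \eqref{eq:gain} yield
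\beq\label{eq:basic}
|\E\hx-\varphi(\mu)|\le c_12^{-L},\qquad
\E(\hx-\varphi(\mu))^2\le c_1L,\qquad
\E N\le c_1 ,
\eeq
where $c_1\ge1$ depends only on $m$ and $\Gamma$.

For a budget $C\ge c_1$, let $n=\lfloor C/c_1\rfloor$. Apply this estimator to the function $\sqrt n\,\varphi(\cdot/\sqrt n)$, which has the same gradients and the same formula as $\varphi$. As samples, use sums of $n$ observations divided by $\sqrt n$, and finally divide the output by $\sqrt n$. The cost is at most $C$, the bias is at most $c_12^{-L}/\sqrt n$, and the MSE is at most $c_1L/n$. A choice of $L\asymp\log\nu$ makes the bias at most $\delta$, and we have matched \eqref{eq:pa lower}.

\begin{theorem}\label{th:pa}
Let $\varphi$ be continuous and piecewise affine, but not affine. Suppose that $C$ and $\nu$ exceed constants depending on $\varphi$. Then the smallest worst-case root MSE of a $(\delta,C)$-estimator of $\varphi(\mu)$ is of order
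\beq
\sqrt{C^{-1}\log\nu}.
\eeq
\end{theorem}

\subsection{Nested Expectations}

We finally consider the estimation of
\beq\label{eq:nested}
I=\E\,\varphi(\mu(X)),\qquad \mu(X)=\E[Y\mid X].
\eeq
We assume that $\E[\|Y-\mu(X)\|^2\mid X]\le1$ and $\E\|\mu(X)-\E\mu(X)\|^2\le1$. At unit cost, an estimator may draw a new value of $X$, or draw $Y$ conditionally on any value of $X$ already obtained.

For the upper bound, draw $X$ and apply the estimator of \eqref{eq:basic} conditionally on it, with $2^{-L}\asymp\eps$. Since $\varphi$ is Lipschitz, the output has bias $O(\eps)$ and variance $O(L)$, and its expected cost is $O(1)$. An average of $O(L/\eps^2)$ independent copies then has root MSE at most $\eps$.

For the lower bound, let $X$ be uniform on $\{1,\dots,K\}$. Given $X=k$, let $Y=\mu_0+se$, where the coin $s$ has mean $\theta_k$. We allow the estimator to choose $k$ freely and charge it only for the tosses. Suppose that its root MSE is at most $\eps$, and its expected cost at most $C$, for all such problems.

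Put $t=24\eps/|\kappa|$. Let $\pi$ be the law \eqref{eq:kink prior}, using all scales between $4t$ and $h_*$. For small $\eps$ we have $L\asymp\log(1/\eps)$ and $|t\psi|\le1/2$. Let $P$ and $Q$ be the laws of $y$ when the states $\omega_1,\dots,\omega_K$ are drawn independently from $\pi$ and from $(1+t\psi)\pi$, respectively.

The means of $I=K^{-1}\sum_kx(\theta_k)$ under the two priors differ by $t|\E[\psi x]|=16\eps$. Take $K$ so large that $I$ has standard deviation at most $\eps$ under both. The estimate is then within $2\eps$ of the corresponding mean in the $L^2$ sense. By Chebyshev's inequality, thresholding it at the midpoint distinguishes $P$ from $Q$ with both error probabilities at most $1/16$. Pinsker's inequality therefore shows that the Kullback--Leibler divergence satisfies $D(P\|Q)\ge2(7/8)^2>1$.

In the remainder of this argument, expectations refer to the first prior. The likelihood factors over the $K$ coins, so
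\beq
\frac{dQ}{dP}=\prod_{k=1}^K(1+tM_k),\qquad M_k=\E[\psi(\omega_k)\mid y],
\eeq
and $M_k$ depends only on the tosses of coin $k$. Since $\E M_k=0$ and $-\log(1+z)\le-z+z^2$ for $|z|\le1/2$, we have $D(P\|Q)\le t^2\sum_k\E M_k^2$. The last sum is the Fisher information along the direction $\psi$.

Fix $k$, and regard the states and the toss sequences of all other coins as internal randomness. The estimator then becomes a sequential procedure for coin $k$ alone, which stops after $N_k$ tosses. As $\PP(\theta_k=0)=1/3$, the bound \eqref{eq:M kink} gives
\beq
\E M_k^2\lesssim\frac{\E[N_k\mid\theta_k=0]}L\le\frac{3\,\E N_k}L .
\eeq
Summing over $k$, we conclude that $1\lesssim t^2C/L$. This matches the upper bound.

\begin{theorem}\label{th:nested}
Let $\varphi$ be continuous and piecewise affine, but not affine. As $\eps\to0$, the smallest worst-case expected cost at which \eqref{eq:nested} can be estimated with root MSE at most $\eps$ is of order
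\beq
\eps^{-2}\log(1/\eps).
\eeq
\end{theorem}

No assumption is made here on the distribution of $\mu(X)$ near the breakpoints of $\varphi$. In particular, it may have atoms there.

\section{Discussion}
\label{se:discuss}

Our results can be summarized by counting feasible directions. One direction, at the scale of the permitted bias, already makes every moment beyond the second grow polynomially in $1/\delta$ at a fixed cost (Theorems \ref{th:tail} and~\ref{th:opt}). For the variance, all of the $L\asymp\log\nu$ scales between $\delta$ and $C^{-1/2}$ contribute. In the Cantor family they can all be active in the same problem, and the product of variance and cost is of order $L^2$. At an isolated breakpoint only one is active at a time, and the product is of order $L$ (Theorem~\ref{th:pa}).

This distinction is related to the one found in \cite{benhaim09} between singular and generic points of a union of subspaces. In both settings, the cost of removing bias is governed by the directions available at the singular points. When those points form finitely many flat pieces, an estimator can adopt a default decision near them and recover a logarithmic factor. The Cantor family leaves no room for such a strategy.

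Two limitations should be noted. Theorem~\ref{th:tail} excludes the bounded estimator on which the private algorithm of \cite{asi21} relies, but it does not exclude fast private optimization by other methods. Also, the constants in Theorems \ref{th:pa} and~\ref{th:nested} depend on the number of affine pieces, which may be exponential in the dimension. We do not know whether the single logarithm can be attained for high-dimensional Lasso problems with a constant independent of the dimension.

\end{document}
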